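\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\one{{\bf 1}}
\def\BB{{\cal B}}
\numberwithin{equation}{section}
\newcommand{\val}{\mathop{\rm val}}
\newcommand{\gap}{\mathop{\rm gap}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\MFP}{{\rm MFP}}
\newcommand{\stmt}[1]{\parbox{0.85\textwidth}{#1}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{A sharp integrality dichotomy for multicommodity flows\\ in directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\mu$-weighted maximum multiflow problem in directed networks
with prescribed restrictions on the signs of the node excesses.
Hirai and Koichi determined the weights $\mu$ that admit integral optimal
multiflows in two extreme cases, general networks and totally Eulerian networks,
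and showed that the other weights have unbounded fractionality.
We extend this classification to all sign conditions, including
inner Eulerian networks, and make its negative side sharp.
Either an integral optimal multiflow always exists, or the following holds
for every $k$: the worst-case relative loss of $1/k$-integral multiflows
has order exactly $1/k$, and it is NP-hard to avoid a loss of this order.
In the second case optimal multiflows may also need exponentially large denominators.
We characterize the first case by oriented trees, and by the absence of
an obstruction on at most six terminals.
A consequence is a four-point theorem for distances between subtrees of an oriented tree.
\end{abstract}

Keywords: multicommodity flows, Eulerian networks, oriented trees,
integrality gap, complexity dichotomy

\section{Introduction}
Let $G=(VG,EG)$ be a directed graph with capacities $c:EG\to\ZZ_+$,
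and let $S\subseteq VG$ be a set of {\em terminals}.
We call $(G,S,c)$ a {\em network}, and the nodes outside $S$ {\em inner}.
A {\em multiflow} $f$ assigns values $\lambda(P)\ge0$ to directed paths $P$
between distinct terminals, so that the total value through each edge
is at most its capacity. Paths may pass through other terminals.
The multiflow is {\em $1/k$-integral} if $k\lambda$ is integer-valued.
Fix a weight $\mu:S\times S\to\RR_+$ with zero diagonal, and write
$s_P,t_P$ for the first and last nodes of $P$. Our subject is the problem
\begin{description}
\item[$\mu$-MFP:] \quad Maximize $\val(\mu,f)=\sum_P\lambda(P)\mu(s_P,t_P)$
over the multiflows $f$.
\end{description}
Let $\MFP^*$ be its optimal value, and $\MFP_k$ the best value of
a $1/k$-integral multiflow.

The {\em excess} of a node is the capacity leaving it minus the capacity entering it.
A network is {\em inner Eulerian} if all inner nodes have excess zero,
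and {\em totally Eulerian} if all nodes do.
Such conditions can force integrality.
For the all-one weight, every inner Eulerian network has an integral optimal
multiflow, by a theorem of Lomonosov and Frank~\cite{Frank89}.
Ibaraki, Karzanov and Nagamochi~\cite{IKN98} extended this to
weights given by cross-free families of cuts.

The question of which weights allow bounded denominators goes back to
Karzanov~\cite{Kar89}; see \cite{Hirai14} for its solution in undirected networks.
Hirai and Koichi~\cite{HK11} treated directed networks by means of
tight spans and tropical polytopes.
In the language of oriented trees (Section~\ref{subsec:trees}), they proved the following.
Integrality holds in all networks if $\mu$ is realized on a directed path,
and in all totally Eulerian networks if $\mu$ is realized by subtrees of an oriented tree.
In both classes, for any other weight, no single $k$ gives
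$1/k$-integral optimal multiflows in all networks of the class.
Their positive result also allows nonzero excess at a terminal whose subtree is
a directed path. Babenko and Karzanov~\cite{BK12} gave a combinatorial proof of it
and a strongly polynomial algorithm.

Two questions remain.
First, the classes between the two extremes are not classified.
For inner Eulerian networks, in particular, the above results do not decide the
weights whose realizations need subtrees other than directed paths.
Second, the negative result is qualitative. It does not say how much is lost by
bounding the denominators, how large they must be, or whether the integer problem is hard.
More is known for particular weights. Integer two-commodity flow is
NP-hard~\cite{EIS76}, and so is integer three-commodity flow under an Eulerian
condition~\cite{Vygen95}. Flows of few commodities can encode arbitrary
linear programs~\cite{Itai78,DO06,DKZ22}.
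For undirected edge-disjoint paths, Hirai and Pap~\cite{HP14} proved NP-hardness
for all weights other than truncated tree metrics.

We answer both questions.
Let $o^+,o^-$ be two new symbols, which stand for the inner nodes.
A {\em balance condition} is a pair $\BB=(S^+,S^-)$ with
$S^+\subseteq S\cup\{o^+\}$ and $S^-\subseteq S\cup\{o^-\}$.
In a {\em $\BB$-network}, every terminal of positive excess belongs to $S^+$,
and inner nodes of positive excess occur only if $o^+\in S^+$;
the same holds for negative excess with $S^-$ and $o^-$.
Thus $(\emptyset,\emptyset)$ gives the totally Eulerian networks,
$(S,S)$ the inner Eulerian networks, and $(S\cup\{o^+\},S\cup\{o^-\})$ all networks.
Put
\[
\gap_k(\mu,\BB)=\sup\,(1-\MFP_k/\MFP^*),
\]
where the supremum is over the $\BB$-networks with $\MFP^*>0$.
Our main result is that every pair $(\mu,\BB)$ is of exactly one of two kinds.
\begin{itemize}
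\item[(I)] Every $\BB$-network has an integral optimal multiflow,
which can be found in strongly polynomial time.
\item[(II)] There is $\gamma>0$ such that
$\gamma/k\le\gap_k(\mu,\BB)\le(|S|-1)/k$ for all $k\ge1$.
For every $k$ it is NP-hard to find a $1/k$-integral multiflow of value greater
than $(1-\gamma/k)\MFP_k$. The largest denominator needed for optimality in
$\BB$-networks with $n$ nodes is $2^{\Theta(n)}$.
\end{itemize}
Part (II) strengthens \cite[Theorem 4.1]{HK11} also in the two classes considered there.
The orders $1/k$ and $2^{\Theta(n)}$ are exact; we do not determine the best constants.

In Section~\ref{sec:obstructions} we define {\em obstructions} through a
transportation problem, and show that one can always be found on at most
six terminals if any exists (Theorem~\ref{thm:small}).
In Section~\ref{sec:integrality} we prove that (I) is equivalent to the absence of
obstructions, and to the existence of realizations in which certain subtrees are
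in-trees or out-trees (Theorem~\ref{thm:integrality}).
For inner Eulerian networks this becomes a condition on the $3\times3$ submatrices
of $\mu$, strictly weaker than the directed-path condition of \cite{HK11}
(Corollary~\ref{cor:three}).
We also obtain a four-point theorem (Corollary~\ref{cor:four}).
In Section~\ref{sec:unbounded} we show that any obstruction implies (II)
(Theorem~\ref{thm:unbounded}).
From \cite{HK11,BK12} we use only the positive result, restated as Theorem~\ref{thm:HK}.

\paragraph{Notation.}
We write $\one_X$ for the characteristic vector of a set $X$, $\one$ for the all-one vector,
and $a(X)$ for $\sum_{s\in X}a(s)$.
The standard inner product of vectors or matrices is $\langle\cdot,\cdot\rangle$,
and $\|\mu\|$ is the largest value of $\mu$.
An edge from $u$ to $v$ is written $uv$, and $\partial X$ is the set of edges leaving $X$.
We write $\ZZ_n$ for the integers modulo $n$.

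\section{Obstructions}\label{sec:obstructions}
Put $\hat S=S\cup\{o^+,o^-\}$, and let $\mu$ be zero on all pairs involving
the {\em dummy terminals} $o^+,o^-$.
Given a $\BB$-network, join $o^+$ to each inner node of positive excess,
and join each inner node of negative excess to $o^-$,
with capacities that cancel these excesses.
We obtain an inner Eulerian network on the terminal set $\hat S$, whose terminals
of positive and negative excess lie in $S^+$ and $S^-$, respectively.
Conversely, such a network becomes a $\BB$-network when $o^+,o^-$ are declared inner.
Neither operation changes $\MFP^*$ or $\MFP_k$, because paths with a dummy end have weight zero.
Except in Section~\ref{subsec:upper}, we therefore work with inner Eulerian networks on $\hat S$.

\subsection{Preliminary: transportation problems}
A {\em margin} is a pair $\ell=(a,b)$ of nonnegative vectors on $\hat S$ with
$a(\hat S)=b(\hat S)$; this common value is its {\em order}.
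A {\em plan} for $\ell$ is a nonnegative $\hat S\times\hat S$ matrix $\pi$ with
row sums $a$ and column sums $b$.
Let $W(\ell)$ be the largest weight $\langle\mu,\pi\rangle$ of a plan.
By duality, $W(\ell)$ is the minimum of $\langle\ell,p\rangle$ over
\[
\Pi=\{p=(x,y)\in\RR^{\hat S}\times\RR^{\hat S}\mid x(s)+y(t)\ge\mu(s,t)\ (s,t\in\hat S)\}.
\]
Let $\Pi(\ell)$ be the set of minimizers.
A pair $(s,t)$ is {\em tight} at $p$ if its inequality is an equality.
A plan and a point of $\Pi$ are both optimal exactly when the plan uses only tight pairs.
Adding a multiple of $(\one,-\one)$ to $p$ changes neither feasibility nor
$\langle\ell,p\rangle$. Since $\mu\ge0$, we can make $p$ nonnegative in this way.

Let $K(\ell)$ be the bipartite graph on the {\em rows} $s$ with $a(s)>0$ and the
{\em columns} $t$ with $b(t)>0$, whose edges are the pairs $(s,t)$ used by some optimal plan.
Graphs of this kind describe the faces of tropical polytopes and tight spans~\cite{DS04,HK11}.
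We need two facts.
\begin{equation}\label{eq:shift}
\stmt{The difference of two points of $\Pi(\ell)$ is, on each component of $K(\ell)$,
a constant $\kappa$ on the rows and $-\kappa$ on the columns.}
\end{equation}
\begin{equation}\label{eq:sub}
\stmt{A nonnegative matrix $\pi_1$ supported on the edges of $K(\ell)$ is optimal for
its own margin $\ell_1$, and $K(\ell_1)$ is a subgraph of $K(\ell)$.}
\end{equation}
The first holds because the edges are tight at both points.
For the second, take an optimal plan $\pi$ for $\ell$ using all edges of $K(\ell)$,
and an optimal plan $\pi_2$ for $\ell_1$. For small $\epsilon>0$,
the matrix $\pi+\epsilon(\pi_2-\pi_1)$ is a plan for $\ell$ and must be optimal.

A margin is {\em admissible} if $a\le b$ outside $S^+$ and $a\ge b$ outside $S^-$.
An {\em obstruction} for $(\mu,\BB)$ is an admissible margin $\ell$ such that
$K(\ell)$ has at least three components and no {\em diagonal} edge $(s,s)$.

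\begin{Thm}\label{thm:small}
If $(\mu,\BB)$ has an obstruction, then it has an integral obstruction of order
at most four whose rows and columns involve at most six terminals.
\end{Thm}
Hence the existence of an obstruction can be tested with $O(|S|^6)$ additions and comparisons.

\subsection{Proof of Theorem~\ref{thm:small}}
A {\em circuit} with $n$ arcs is a sequence $(s_0,\ldots,s_n)$ of one of two types.
Either $n\ge2$, $s_0=s_n$, and $s_1,\ldots,s_n$ are distinct; or $n\ge1$,
all terms are distinct, $s_0\in S^+$, and $s_n\in S^-$.
In the second case the circuit is {\em open}.
We identify a circuit with the $0$-$1$ matrix supported on its arcs $(s_i,s_{i+1})$.
It is {\em rigid} if it is the only optimal plan for its margin.
The margin of a rigid circuit with at least three arcs is an obstruction.

Index the rows and columns of a circuit by $\ZZ_n$: row $i$ is $s_i$ for $0\le i<n$,
column $i$ is $s_i$ for $0<i<n$, and column $0$ is $s_n$.
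Let $M(i,j)$ be the corresponding entry of $\mu$.
Call an index {\em ordinary} unless it is the index $0$ of an open circuit.
For $I\subseteq\ZZ_n$, let $\ell_I$ be the margin that is $1$ on the rows and columns in $I$
and $0$ elsewhere. It is admissible, and its integral plans are the permutations of $I$.
Diagonal pairs correspond to ordinary fixed points.
The circuit itself is the {\em shift} $i\mapsto i+1$.

\begin{Lem}\label{lem:cover}
If $\ell$ is an obstruction, then every node of $K(\ell)$ lies on a rigid circuit in $K(\ell)$.
\end{Lem}
\begin{Lem}\label{lem:long}
If a rigid circuit has $n\ge5$ arcs, then $\ell_I$ is an obstruction for some proper
subset $I$ of $\ZZ_n$.
\end{Lem}

We first deduce the theorem. If there is a rigid circuit with three or four arcs, we are done.
Otherwise there is an obstruction $\ell$ such that all rigid circuits in $K(\ell)$
have at most two arcs. Indeed, if rigid circuits with at least five arcs exist,
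apply Lemma~\ref{lem:long} to a shortest one; if not, take any obstruction.

Now use Lemma~\ref{lem:cover}.
If some rigid circuit in $K(\ell)$ meets two components, choose it together with one
that meets a third component.
Otherwise choose three rigid circuits in different components, and if one of them has two arcs,
discard one of the other two.
Let $\ell_1$ be the sum of the margins of the chosen circuits.
It is admissible, has order at most four, and involves at most six terminals.
By (\ref{eq:sub}), $K(\ell_1)$ is a subgraph of $K(\ell)$.
In the first case it meets three components of $K(\ell)$.
In the second case it is, by rigidity, a matching with at least three edges.
So $\ell_1$ is an obstruction.

\paragraph{Proof of Lemma~\ref{lem:cover}.}
Let $\ell=(a,b)$. Let ${\cal C}$ be the cone of margins $(a',b')$ of nonnegative matrices
supported on $K(\ell)$ such that each $a'(s)-b'(s)$ is zero or has the sign of $a(s)-b(s)$.
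This cone is pointed and contains $\ell$.
By flow decomposition it is generated by margins of circuits in $K(\ell)$.
So it suffices to show that such a circuit $C$ is rigid if its margin $\ell_C$
spans an extreme ray of ${\cal C}$.

Suppose that a permutation $\phi$ other than the shift is optimal for $\ell_C$.
It is supported on $K(\ell)$ by (\ref{eq:sub}).
Choose $i$ with $\phi(i)\ne i+1$, and put $I=\{\phi(i),\phi(i)+1,\ldots,i\}\ne\ZZ_n$.
The permutation of $I$ that agrees with $\phi$ at $i$ and with the shift elsewhere
is at most $C+\phi$ as a matrix.
Hence $\ell_I$ and $2\ell_C-\ell_I$ both lie in ${\cal C}$.
They are not proportional, which contradicts extremality. \qed

\paragraph{Proof of Lemma~\ref{lem:long}.}
Suppose that no such $I$ exists.
In the complete digraph on $\ZZ_n$, give the {\em step} $i\to j$ ($i\ne j$) the cost
$M(j,j+1)-M(i,j+1)$.
A permutation $\phi$ of a set $I$ corresponds to the steps $i\to\phi(i)-1$,
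for $i\in I$ with $\phi(i)\ne i+1$.
Its weight is $\sum_{j\in I}M(j-1,j)$ minus their total cost.
By rigidity every directed cycle has positive cost. Let $\dist$ denote the shortest-path cost.

The {\em span} of $i\to j$ is the interval $\{j+1,\ldots,i\}$.
The step corresponds to a cyclic permutation of its span.
Any permutation of the span corresponds to a path from $i$ to $j$ together with some cycles.
Call the step {\em essential} if it is the only shortest path from $i$ to $j$.
Then its cyclic permutation is the only optimal permutation of the span.
So, by our supposition, an essential step has a span of size one or two.
Every shortest path can be refined to a shortest path of essential steps.

Fix an interval $J=\{j+1,\ldots,j+4\}$. Among the shortest paths from $j+4$ to $j$,
let $Q$ have the most steps. All its steps are essential. We claim:
\begin{equation}\label{eq:steps}
\stmt{Let two steps of $Q$ have disjoint spans $I,I'$ with $|I|=2$.
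Then $|I'|=1$. If the index in $I'$ is not ordinary, the two steps are consecutive on $Q$.}
\end{equation}
Let the steps be $u\to v$ and $u'\to v'$, in the order of $Q$.
First suppose $v\ne u'$. A permutation of $I\cup I'$ gives two paths from $\{u,u'\}$ to $\{v,v'\}$
and some cycles. If the paths go from $u$ to $v'$ and from $u'$ to $v$, their cost is at least
\[
\dist(u,v')+\dist(u',v)=\dist(u,v)+\dist(u',v')+\bigl(\dist(v,u')+\dist(u',v)\bigr),
\]
and the last bracket is positive.
So our two steps give the only optimal permutation of $I\cup I'$.
Then $\ell_{I\cup I'}$ is an obstruction unless $I'$ is a single ordinary index.

Next suppose $v=u'$ and $|I'|=2$. Then $I\cup I'=\{u-3,\ldots,u\}$, and
each optimal permutation of this set gives a shortest path from $u$ to $u-4$.
Such a path cannot visit $u-1$ or $u-3$.
Otherwise its refinement would have at least three steps, since two essential steps from $u$ to $u-4$
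meet at $u-2$; this would contradict the choice of $Q$.
So every optimal permutation maps $u-1$ to $u$ and $u-3$ to $u-2$, and has no fixed point.
Again $\ell_{I\cup I'}$ is an obstruction. This proves (\ref{eq:steps}).

Since $n\ge5$, it follows that at most two steps of $Q$ have spans of size two.
The sum of the span sizes is thus at most $n+1$. It is congruent to $4$ modulo $n$, so it equals $4$.
Hence the spans partition $J$, and at most one has size two.
{\em Thus $Q$ gives an optimal permutation of $J$ that is the identity or a transposition
of consecutive indices.}

Put $m_i=M(i,i+1)+M(i+1,i)$. Rigidity gives
\begin{equation}\label{eq:swap}
M(i,i+1)+M(j,j+1)>M(i,j+1)+M(j,i+1)\ge0\quad(i\ne j),
\end{equation}
so at most one $m_i$ is zero.
Let $J=\{i,\ldots,i+3\}$ consist of ordinary indices.
By (\ref{eq:swap}) with $j=i+2$, the cyclic permutation of $J$ is heavier than the middle transposition.
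If $m_i$ and $m_{i+2}$ were both positive, the product of the two outer transpositions would be
heavier than each of them and than the identity. Therefore $m_im_{i+2}=0$.

This applies to $i=1$, so it cannot also apply to $i=2$.
Hence $n=5$ and the index $0$ is not ordinary. Moreover $m_2>0$, and $m_1=0$ or $m_3=0$.
Suppose $m_3=0$, and take $J=\{2,3,4,0\}$.
The transposition $(2\,3)$ is heavier than the identity and than $(3\,4)$,
while $(2\,3)(4\,0)$ is heavier than $(4\,0)$.
So $Q$ is $0\to4\to3\to1$, and its first and last steps contradict (\ref{eq:steps}).
The case $m_1=0$ is symmetric, with $J=\{0,1,2,3\}$. \qed

\section{Integrality}\label{sec:integrality}
\subsection{Preliminary: oriented trees and sign patterns}\label{subsec:trees}
We follow the terminology of \cite{HK11}.
Let $\Gamma$ be an orientation of a tree, with edge lengths $\alpha\ge0$.
Let $D(u,v)$ be the total length of the forward edges on the path from $u$ to $v$.
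For subtrees $F,F'$, let $D(F,F')$ be the least $D(u,v)$ with $u\in F$ and $v\in F'$.
A {\em realization} of $\mu$ consists of $\Gamma$, $\alpha$, and nonempty subtrees $F_s$ $(s\in S)$
with $\mu(s,t)=D(F_s,F_t)$. We always put $F_{o^+}=F_{o^-}=\Gamma$.
For an edge $e$, let $A_e$ and $B_e$ be the sets of terminals whose subtrees lie entirely on
the tail side and on the head side of $e$, respectively.
Then $\mu(s,t)$ is the sum of $\alpha(e)$ over the edges with $s\in A_e$ and $t\in B_e$.

A subtree is an {\em in-tree} if none of its nodes has two leaving edges in it;
its edges then point toward a root. {\em Out-trees} are defined with entering edges.
A {\em sign pattern} of $\BB$ is a pair of disjoint sets $U^+\subseteq S^+$ and $U^-\subseteq S^-$
that are both empty or both nonempty.
The terminals in $\hat S$ of positive and of negative excess in a network form such a pair,
the sign pattern of the network.
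A realization {\em fits} $(U^+,U^-)$ if $F_s$ is an in-tree for $s\in U^+$
and an out-tree for $s\in U^-$.

\begin{Thm}\label{thm:integrality}
For a weight $\mu$ and a balance condition $\BB$, the following are equivalent.
\begin{itemize}
\item[{\rm(1)}] Every $\BB$-network has an integral optimal multiflow.
\item[{\rm(2)}] For some $k$, every $\BB$-network has a $1/k$-integral optimal multiflow.
\item[{\rm(3)}] $(\mu,\BB)$ has no obstruction.
\item[{\rm(4)}] For each sign pattern of $\BB$, some realization of $\mu$ fits it.
\end{itemize}
In this case an integral optimal multiflow can be found in strongly polynomial time,
and any realization that fits the sign pattern of the network gives
\begin{equation}\label{eq:mincut}
\MFP^*=\sum_{e\in E\Gamma}\alpha(e)\min\{c(\partial X)\mid A_e\subseteq X\subseteq VG\setminus B_e\}.
\end{equation}
\end{Thm}
Clearly (1) implies (2). Theorem~\ref{thm:unbounded} will show that (2) implies (3).
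We prove the other two implications here.

\subsection{Proof of (4) $\Rightarrow$ (1)}
We use the following result.
\begin{Thm}[{\cite[Theorem 3.2]{HK11}, \cite{BK12}}]\label{thm:HK}
Let a realization of $\mu$ be given. Consider an inner Eulerian network in which each terminal
of nonzero excess has a single node or a directed path as its subtree.
Then {\rm(\ref{eq:mincut})} holds, an integral optimal multiflow exists,
and one can be found in strongly polynomial time.
\end{Thm}
The reduction is a one-sided form of a device in \cite[Section 2.1]{BK12}.
Take a realization that fits the sign pattern $(U^+,U^-)$ of the given network.
For $s\in U^+\cup U^-$ let $r_s$ be the root of $F_s$, and add a terminal $s'$ with $F_{s'}=\{r_s\}$.
Add the edge $s's$ if $s\in U^+$, and the edge $ss'$ if $s\in U^-$,
with a capacity that cancels the excess of $s$.
Theorem~\ref{thm:HK} applies to the new network.

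For $s\in U^+$ we have $D(r_s,v)=0$ for all $v\in F_s$, so $D(r_s,\cdot)=D(F_s,\cdot)$.
Likewise $D(\cdot,r_s)=D(\cdot,F_s)$ for $s\in U^-$.
Hence deleting the new edges from a path does not change its weight,
and a path that disappears has weight zero.
So the two networks have the same optimal value, and we obtain an integral optimal
multiflow in the given one.
The minimum cuts in (\ref{eq:mincut}) are at least as large in the new network as in the old one,
which gives ``$\ge$'' in (\ref{eq:mincut}).
The reverse inequality holds because the flow from $A_e$ to $B_e$ is bounded by every cut
separating them. \qed

\subsection{Proof of (3) $\Rightarrow$ (4)}
Assume that there is no obstruction, and fix a sign pattern $(U^+,U^-)$.
We shall read off the tree from the domains of linearity of $W$.
Let $\Lambda$ be the cone generated by the admissible margins
\[
g_s=(\one_s,\one_s)\quad(s\in\hat S),\qquad g_{st}=(\one_s,\one_t)\quad(s\in U^+,\ t\in U^-).
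\]
Let $V$ be its linear span and $\Lambda^\circ$ its interior in $V$.
On $\Lambda^\circ$ we have $a,b>0$, with $a>b$ on $U^+$ and $a<b$ on $U^-$.
For a vector $p=(x,y)$, let $\bar p$ be the linear form $\langle\cdot,p\rangle$ on $V$.

\begin{Lem}\label{lem:line}
For $\ell\in\Lambda^\circ$ there are disjoint sets $N_1,N_2$ of rows and columns
with the following properties.
\begin{itemize}
\item[{\rm(a)}] The difference of two points of $\Pi(\ell)$ is a constant $\kappa_i$ on the rows
of $N_i$ and $-\kappa_i$ on its columns, for $i=1,2$.
\item[{\rm(b)}] $N_1\cup N_2$ contains the rows of $U^+$ and the columns of $U^-$.
\item[{\rm(c)}] For each $s$, either $N_1\cup N_2$ contains both row $s$ and column $s$,
or $(s,s)$ is tight throughout $\Pi(\ell)$.
\end{itemize}
Consequently the forms $\bar p$ with $p\in\Pi(\ell)$ lie on a line.
\end{Lem}
\begin{proof}
Choose an optimal plan $\pi$ for $\ell$ with the largest trace.
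Let $\ell'$ be the margin of its off-diagonal part.
Then $\ell'$ is admissible, the off-diagonal part is optimal for it, and $\Pi(\ell)\subseteq\Pi(\ell')$.
No optimal plan for $\ell'$ uses the diagonal, since adding the diagonal of $\pi$ to it
would give a larger trace.
So $K(\ell')$ has at most two components. Let $N_1,N_2$ be their node sets, possibly empty.
Then (a) follows from (\ref{eq:shift}).
Property (b) holds because $\ell'$ has the same vector $a-b$ as $\ell$.
Property (c) follows by distinguishing $\pi(s,s)=0$ and $\pi(s,s)>0$.
Finally, for the difference $d$ of two points of $\Pi(\ell)$ and each generator $g$ of $\Lambda$,
we get $\langle g,d\rangle=\epsilon_g(\kappa_1-\kappa_2)$, where $\epsilon_g\in\{0,\pm1\}$
does not depend on $d$.
\end{proof}

On $\Lambda$, the function $W$ is the minimum of finitely many forms $\bar p$ with $p\in\Pi$.
Let $Z$ be the set of those forms that agree with $W$ on a full-dimensional subset of $\Lambda$.
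The {\em chambers} $C_z=\{\ell\in\Lambda\mid z(\ell)=W(\ell)\}$, for $z\in Z$,
are closed convex cones covering $\Lambda$.
Let $T$ be the graph on $Z$ in which $z,z'$ are adjacent if $C_z\cap C_{z'}$ meets $\Lambda^\circ$.

\begin{Lem}\label{lem:tree}
The graph $T$ is a tree. Let $zz'$ be an edge of $T$ and let $\ell\in\Lambda$.
If $z(\ell)=z'(\ell)$, then $\ell\in C_z\cap C_{z'}$.
If $z(\ell)<z'(\ell)$, then all chambers containing $\ell$ belong to the component of $z$ in $T-zz'$.
\end{Lem}
\begin{proof}
No point of $\Lambda^\circ$ lies in three chambers.
Otherwise the three forms would be collinear by Lemma~\ref{lem:line}, and the middle one could equal $W$
only on the hyperplane where the other two agree.

Let $L$ be the hyperplane $z=z'$ in $V$.
The set $C_z\cap C_{z'}\cap\Lambda^\circ$ is nonempty and closed in the convex set $L\cap\Lambda^\circ$.
It is also open there, since near each of its points the other forms in $Z$ exceed $W$.
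So it equals $L\cap\Lambda^\circ$, and taking closures gives $C_z\cap C_{z'}=L\cap\Lambda$.
Every other chamber misses $L\cap\Lambda^\circ$, and hence lies on one side of $L$.
Also $C_z$ lies on the side $z\le z'$, and $C_{z'}$ on the other.
Thus $zz'$ is the only edge of $T$ between the two sides.
Since $\Lambda^\circ$ is connected, so is $T$, and all assertions follow.
\end{proof}

A {\em lift} of $z\in Z$ is a nonnegative $p\in\Pi$ with $\bar p=z$. Every $z$ has a lift.
For an edge $zz'$ of $T$, put
\[
A=\{s\mid z(g_s)<z'(g_s)\},\quad B=\{s\mid z(g_s)>z'(g_s)\},\quad X=\hat S\setminus(A\cup B),
\]
and put $h^+=(\one_A,-\one_B)$ and $h^-=(-\one_B,\one_A)$.
For $s\in X$, Lemma~\ref{lem:tree} gives $z(g_s)=z'(g_s)=W(g_s)=0$.
So all lifts of $z$ and $z'$ vanish on the rows and columns of $X$.

\begin{Lem}\label{lem:lift}
For every lift $p$ of $z$ there are $\theta^+,\theta^-\ge0$ such that
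$p+\theta^+h^++\theta^-h^-$ is a lift of $z'$, and such that $\bar h^+=\bar h^-$ if both are positive.
The sets $A$ and $B$ are nonempty. For $s\in A$ and $t\in B$, the pairs $(s,t)$ and $(t,s)$
are tight at $p$.
\end{Lem}
\begin{proof}
Take a lift $p^*$ of $z'$ and a point $\ell\in C_z\cap C_{z'}\cap\Lambda^\circ$.
Apply Lemma~\ref{lem:line} to $p^*-p$. Since $z\ne z'$, we may assume $\kappa_1>\kappa_2$.
By (a) and (c), each $s\in A$ has its row in $N_1$ and its column in $N_2$,
and the opposite holds for $s\in B$. Therefore
\[
p^*-p=\kappa_1h^+-\kappa_2h^-.
\]
If $X$ meets $U^+\cup U^-$, then (b) shows that $\kappa_1=0$ or $\kappa_2=0$,
and we take $(\theta^+,\theta^-)=(\kappa_1,-\kappa_2)$.

Otherwise $h^+-h^-=(\one_{A\cup B},-\one_{A\cup B})$ vanishes as a form on $V$.
Let $\theta^+$ be the point of $[0,\kappa_1-\kappa_2]$ nearest to $\kappa_1$,
and put $\theta^-=\kappa_1-\kappa_2-\theta^+$.
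Then $p'=p+\theta^+h^++\theta^-h^-$ satisfies $\bar p'=z'$.
Since $p'-p^*$ is a multiple of $h^+-h^-$, the point $p'$ satisfies the inequalities of $\Pi$
for pairs within $A\cup B$.
Moreover $\theta^+$ lies between $0$ and $\kappa_1$, and $\theta^-$ between $0$ and $-\kappa_2$.
So each coordinate of $p'$ lies between the corresponding coordinates of $p$ and $p^*$.
As all three points vanish on $X$, the point $p'$ is nonnegative and satisfies the remaining inequalities.

If $A$ or $B$ were empty, $z'-z$ would have constant sign on $\Lambda$.
This is impossible, because $z'-z$ is nonzero and vanishes at a point of $\Lambda^\circ$.
Finally, for $s\in A$ and $t\in B$, the forms $z,z'$ agree at $g_s+g_t$.
Hence $\langle g_s+g_t,p\rangle=W(g_s+g_t)=\mu(s,t)+\mu(t,s)$, and both pairs are tight.
\end{proof}

{\bf I. The realization.}
Root $T$, choose a lift at the root, and extend it by Lemma~\ref{lem:lift} to
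lifts $p_z$ of all $z\in Z$.
Replace each edge $zz'$, where $z$ is the parent, as follows.
If $\theta^-=0$, direct it toward $z'$ with length $\theta^+$.
If $\theta^+=0$, direct it toward $z$ with length $\theta^-$.
Otherwise insert a node $v$, with edges $zv$ and $z'v$ of lengths $\theta^+$ and $\theta^-$,
and put $p_v=p_z+\theta^+h^+$.
This gives an oriented tree $\Gamma$ with positive lengths $\alpha$.

By Lemma~\ref{lem:tree}, the nodes $z$ with $g_s\in C_z$ form a subtree of $T$.
Let $F_s$ be the corresponding subtree of $\Gamma$.
By the same lemma, the sets $A$ and $B$ of an edge $zz'$ consist of the terminals whose subtrees lie on
the side of $z$ and of $z'$. So every edge $e=uv$ of $\Gamma$ has nonempty $A_e,B_e$, and
\begin{equation}\label{eq:edge}
p_v-p_u=\alpha(e)(\one_{A_e},-\one_{B_e}).
\end{equation}
Write $p_u=(x_u,y_u)$. We have $x_u(s)=y_u(s)=0$ for $u\in F_s$.
Walking away from $F_s$ and using (\ref{eq:edge}), we get
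\[
x_u(s)=D(F_s,u),\qquad y_u(s)=D(u,F_s)\qquad(u\in V\Gamma).
\]
If $F_s$ and $F_t$ meet, they meet at some $z\in Z$, and $0=x_z(s)+y_z(t)\ge\mu(s,t)$.
Otherwise take an edge $zz'$ of $T$ on the path between them.
By Lemma~\ref{lem:lift}, $\mu(s,t)=x_z(s)+y_z(t)=D(F_s,F_t)$.
Thus $\mu(s,t)=D(F_s,F_t)$ in both cases.
A dummy terminal has zero row and column, so it lies in no $A_e$ or $B_e$, and its subtree is $\Gamma$.
We have obtained a realization.

By the triangle inequality for $D$, every $p_u$ belongs to $\Pi$.
If the edge $e=uv$ comes from $zz'$, then $\bar p_u$ and $\bar p_v$ are distinct points of the segment $[z,z']$.
So (\ref{eq:edge}) and Lemma~\ref{lem:tree} give:
\begin{equation}\label{eq:wall}
\mbox{If $\ell=(a,b)\in\Lambda$ and $a(A_e)=b(B_e)$, then $p_u,p_v\in\Pi(\ell)$.}
\end{equation}

{\bf II. The realization fits.}
Suppose that $s\in U^+$ and that $F_s$ contains two edges $e=uv$ and $e'=uv'$.
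Then $s$ lies in none of $A_e,B_e,A_{e'},B_{e'}$, and $B_e\subseteq A_{e'}$, $B_{e'}\subseteq A_e$.
Fix $t\in U^-$. Since $B_e$ and $B_{e'}$ are disjoint, we may assume $t\notin B_{e'}$.
By (\ref{eq:wall}) for $g_{st}$ and $e'$, the pair $(s,t)$ is tight at $p_u$.
Hence $t\notin B_e$, for otherwise $p_v$ would violate the inequality of this pair.

Choose $r\in B_e$ and $r'\in B_{e'}$, and put $\ell=g_r+g_{r'}+g_{st}$.
The terminals $r,r',s,t$ are distinct.
By (\ref{eq:wall}), all of $p_u,p_v,p_{v'}$ belong to $\Pi(\ell)$.
Since $y_u(r)$ and $y_u(r')$ are positive, $K(\ell)$ has no diagonal edge.
On the rows $r,r',s$, the difference $p_v-p_u$ is $(0,\alpha(e),0)$,
and $p_{v'}-p_u$ is $(\alpha(e'),0,0)$.
By (\ref{eq:shift}) these rows lie in three different components.
So $\ell$ is an obstruction, a contradiction.
Thus $F_s$ is an in-tree.
The argument for $U^-$ is the same, with rows and columns exchanged and edges reversed. \qed

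\subsection{Explicit criteria}
For general networks, a realization that fits $(\{o^+\},\{o^-\})$ is a directed path,
and such a realization fits every pattern.
For totally Eulerian networks the only pattern is the empty one.
So Theorem~\ref{thm:integrality} contains both classifications of \cite{HK11}.

We note that a dummy terminal $o$ is never both a row and a column of an obstruction.
Otherwise an optimal plan would use pairs $(s,o)$ and $(o,t)$, and we could move
some of this amount to $(s,t)$ and $(o,o)$ without loss.

\begin{Cor}\label{cor:three}
Suppose $S\subseteq S^+\cap S^-$, as is the case for inner Eulerian networks.
Then some $\BB$-network has no integral optimal multiflow if and only if there are
distinct $s_1,s_2,s_3\in S^+$ and distinct $t_1,t_2,t_3\in S^-$, with $s_i\ne t_i$ for each $i$, such that
\[
\sum_{i=1}^3\mu(s_i,t_i)>\sum_{i=1}^3\mu(s_i,t_{\phi(i)})
\]
for every permutation $\phi$ other than the identity.
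\end{Cor}
\begin{proof}
The margin of three such pairs is an obstruction.
Conversely, given an obstruction $\ell$, choose edges $(s_i,t_i)$ in three components of $K(\ell)$.
The strict inequalities follow from (\ref{eq:sub}).
By the note above and admissibility, a dummy row lies in $S^+$ and a dummy column in $S^-$.
\end{proof}

For example, let $\mu$ be the all-one weight on at least two terminals, and add a terminal $s$ whose weights are all zero.
We can realize $\mu$ on a star with all edges pointing inward, or with all pointing outward;
here $F_s$ is the whole star and the other terminals are the leaves.
One of the two fits any sign pattern of $(S,S)$, so integrality holds in all inner Eulerian networks.
Yet in every realization $F_s$ contains oppositely directed edges of the path between
two other terminals, so it is never a directed path.
With a second terminal of zero weights, integrality fails by Corollary~\ref{cor:three}.

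The next corollary is a directed counterpart of Hirai's characterization of subtree
distances~\cite{Hirai06}. For weights satisfying the triangle inequality, a
criterion in terms of tropical rank was given in \cite{HK12}.

\begin{Cor}\label{cor:four}
A weight has a realization on an oriented tree if and only if its restriction to
every set of at most four terminals has one.
\end{Cor}
\begin{proof}
Necessity is clear. If $\mu$ has no realization, apply Theorems~\ref{thm:integrality} and \ref{thm:small}
with $\BB=(\emptyset,\emptyset)$.
We get an integral obstruction $(a,a)$ of order at most four.
It involves at most four terminals, none of them dummy, and it is an obstruction for the restriction to them.
\end{proof}

\section{Unbounded fractionality}\label{sec:unbounded}
We now show that every obstruction leads to the worst possible behavior.

\begin{Thm}\label{thm:unbounded}
Suppose that $(\mu,\BB)$ has an obstruction. Then there is $\gamma>0$ such that the following hold
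for every positive integer $k$.
\begin{itemize}
\item[{\rm(1)}] $\gamma/k\le\gap_k(\mu,\BB)\le(|S|-1)/k$.
\item[{\rm(2)}] It is NP-hard to distinguish the $\BB$-networks with $\MFP_k=\MFP^*>0$ from those with
$\MFP_k\le(1-\gamma/k)\MFP^*$, even when capacities are written in unary.
\item[{\rm(3)}] There is a $\BB$-network, with $O(\log 2k)$ nodes and total capacity $O(\log 2k)$,
that has a $1/k'$-integral optimal multiflow if and only if $k$ divides $k'$.
On the other hand, every network with $n$ nodes has a $1/k'$-integral optimal multiflow for some $k'\le2^{|S|n}$.
\end{itemize}
If $\mu$ is integer-valued, we can take $\gamma=\gamma_0/\|\mu\|$ with an absolute constant $\gamma_0>0$.
\end{Thm}
In particular, one constant $\gamma_0$ serves all $0$-$1$ weights and all balance conditions.
For rational $\mu$, the upper bound in (1) is achieved by a polynomial-time algorithm
(Section~\ref{subsec:upper}), so (2) is also of the right order.

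\subsection{Preliminary: simulation of linear systems}
By Theorem~\ref{thm:small}, fix an integral obstruction $\ell=(a,b)$ of order at most four,
and an integral optimal plan $\pi$ for it.
Since $K(\ell)$ is disconnected, some integral plan is not optimal.
Let $4\delta$ be the least positive difference between $W(\ell)$ and the weight of an integral plan.
Then $0<4\delta\le W(\ell)\le4\|\mu\|$, and $\delta\ge1/4$ if $\mu$ is integer-valued.
Adding $\delta$ to $\mu$ on all non-adjacent row--column pairs of $K(\ell)$ does not change $W(\ell)$.
A dual optimum for the modified weight gives a nonnegative $(x,y)\in\Pi(\ell)$ with
\begin{equation}\label{eq:slack}
x(s)+y(t)\ge\mu(s,t)+\delta\quad\mbox{for non-adjacent rows $s$ and columns $t$ of $K(\ell)$.}
\end{equation}
Group the components of $K(\ell)$ into three nonempty classes, with rows $R_i$ and columns $C_i$ $(i\in\ZZ_3)$.
Put $m_i=a(R_i)=b(C_i)\ge1$.

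By a {\em system} we mean equations $H\xi=\beta$ with integer coefficients, where $H$ has no zero row or column,
that have a solution in the unit cube.
Its {\em size} is $\sum_{i,j}|H_{ij}|$, and its {\em width} is $\max_j\sum_i|H_{ij}|$.
The {\em residual} of a vector $\xi$ is $\|H\xi-\beta\|_1$.

\begin{Lem}\label{lem:simulate}
From a system of size $N$ and width $\omega$ we can construct, in time polynomial in $N$,
a $\BB$-network with $O(N)$ nodes, total capacity $O(N)$, and $\MFP^*=2NW(\ell)$,
such that the following hold for all $k$.
\begin{itemize}
\item[{\rm(1)}] If the system has a $1/k$-integral solution in the unit cube, then $\MFP_k=\MFP^*$.
\item[{\rm(2)}] Some $1/k$-integral vector in the unit cube has residual at most
$(6\omega/\delta)(\MFP^*-\MFP_k)$.
\end{itemize}
\end{Lem}
Encodings of linear systems by flows are due to Itai~\cite{Itai78} and De Loera and Onn~\cite{DO06};
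Ding, Kyng and Zhang~\cite{DKZ22} gave one with a polynomial increase in the error.
We need the constant factor in (2), and we need it for an arbitrary obstruction.
The rings below are those of the classical reduction to three-dimensional matching~\cite{GJ79}.

\begin{proof}
{\bf I. Construction.}
For each variable $\xi_j$, arrange $2\sum_i|H_{ij}|$ nodes, called {\em splitters}, in a ring,
alternately {\em positive} and {\em negative}.
The {\em intended value} of a splitter is $\xi_j$ if it is positive, and $1-\xi_j$ if it is negative.
Each splitter will be adjacent to three {\em collectors}, one of each class in $\ZZ_3$,
and each collector $u$ will have a demand $d(u)$.
\begin{itemize}
\item In each gap of a ring, place a collector of demand $1$, adjacent to the two neighboring splitters.
These collectors have classes $1$ and $2$ alternately.
\item For each equation $i$, create collectors $u_i,u_i'$ of class $3$.
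From ring $j$, assign to this equation $|H_{ij}|$ positive and $|H_{ij}|$ negative splitters,
so that each splitter is assigned once.
If $H_{ij}>0$, join the positive ones to $u_i$ and the negative ones to $u_i'$; if $H_{ij}<0$, do the opposite.
Put $d(u_i)=\beta_i+\sum_j\max(-H_{ij},0)$ and $d(u_i')=\deg(u_i)-d(u_i)$.
\end{itemize}
Here $\deg(u)$ is the number of adjacent splitters.
For a solution $\xi$, the intended values at each collector $u$ add up to $d(u)$.
In particular $0\le d(u)\le\deg(u)$.
There are $2N$ splitters. In each class the demands add up to $N$, and the degrees to $2N$.

Add inner nodes $\sigma_i,\tau_i$ $(i\in\ZZ_3)$, and the following edges:
\[
\begin{array}{lll}
\mbox{edge} & \mbox{capacity} & \\ \hline
s\sigma_i & 2Na(s) & s\in R_i\\
\sigma_iv & 1 & v\mbox{ a splitter}\\
vu & 1 & u\mbox{ a collector adjacent to the splitter }v\\
u\tau_i & d(u) & u\mbox{ a collector of class }i\\
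u\tau_{i+1} & \deg(u)-d(u) & u\mbox{ a collector of class }i\\
\sigma_i\tau_i & 2N(m_i-1) & \\
\tau_it & 2Nb(t) & t\in C_i
\end{array}
\]
The inner nodes have excess zero and induce an acyclic graph.
A terminal $s$ has excess $2N(a(s)-b(s))$. So this is a $\BB$-network. Put $\Omega=2NW(\ell)$.

{\bf II. From solutions to multiflows.}
Take a solution in the unit cube, and let $\xi_v$ be the intended value of the splitter $v$.
For each $v$ and $i$, send $\xi_v$ units from $\sigma_i$ to $\tau_i$ through $v$ and its collector of class $i$.
Send $1-\xi_v$ units through $v$ and its collector of class $i-1$.
Together with the edges $\sigma_i\tau_i$, this gives flows of value $2Nm_i$ from $\sigma_i$ to $\tau_i$
that jointly respect the capacities.
Extend their paths to the terminals according to the plan $2N\pi$, which has zero diagonal.
The result is a multiflow of value $\Omega$. It can be taken $1/k$-integral if the solution is.

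{\bf III. From multiflows to approximate solutions.}
Give $s\sigma_i$ length $x(s)$, give $\tau_it$ length $y(t)$, and give all other edges length zero.
The sum of length times capacity over all edges is $\Omega$.
Let $f$ be a multiflow. Cut its paths at the terminals into {\em segments}, each of the form
$s,\sigma_i,\ldots,\tau_j,t$.
The unused capacity is balanced at the inner nodes, so it also decomposes into segments.
All segments together saturate every edge, and their values can be taken $1/k$-integral if $f$ is.
Call a segment {\em stray} if $i\ne j$, and let $\epsilon$ be the total value of the stray segments.

The difference $\Omega-\val(\mu,f)$ is a sum of nonnegative terms.
Per unit of value, a path of $f$ contributes its length minus its weight, and an unused segment contributes its length.
By (\ref{eq:slack}), an unused stray segment contributes at least $\delta$, and so does a path consisting of one stray segment.
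A path of $q\ge2$ segments passes through $q-1$ terminals, each of which is both a row and a column of $K(\ell)$.
As $K(\ell)$ has no diagonal edge, it contributes at least $(q-1)\delta\ge q\delta/2$. Hence
\begin{equation}\label{eq:stray}
\Omega-\val(\mu,f)\ge\delta\epsilon/2.
\end{equation}
In particular $\MFP^*=\Omega$, and (1) is proved.

For a splitter or collector $w$, let $\epsilon_w$ be the value of the stray segments through $w$.
These numbers add up to $\epsilon$ over the splitters, and also over the collectors.
Let $Y_v(i,j)$ be the value of the segments through $\sigma_i$, the splitter $v$, and its collector of class $j$.
The matrix $Y_v$ is doubly stochastic, and the segments counted by the entries $Y_v(j+2,j)$ are stray.
Comparing column $j$ with row $j+1$ gives
\[
|Y_v(j,j)-Y_v(j+1,j+1)|=|Y_v(j+2,j)-Y_v(j+1,j+2)|\le\epsilon_v.
\]
Put $\xi_v=Y_v(3,3)$.
For a collector $u$ of class $j$, the sum of $Y_v(j,j)$ over the adjacent splitters is the value passing through
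$\sigma_j$ and $u$, while $d(u)$ is the value passing through $u$ and $\tau_j$.
They differ by at most $\epsilon_u$.
So the errors $E(u)=|\sum_{v\sim u}\xi_v-d(u)|$ satisfy $\sum_uE(u)\le3\epsilon$.

Now let $\xi_j$ be $\xi_v$ for one fixed positive splitter $v$ of ring $j$.
Let $E_j$ be the sum of the errors of the collectors in the gaps of this ring.
Going around the ring, we see that each $\xi_v$ is within $E_j$ of its intended value.
Therefore $|(H\xi-\beta)_i|\le E(u_i)+\sum_j|H_{ij}|E_j$, and the residual of $\xi$ is at most $3\omega\epsilon$.
With (\ref{eq:stray}) this proves (2).
\end{proof}

The next lemma turns a gap for integral vectors into a gap for $1/k$-integral ones.
The size grows only by a factor of order $k$.

\begin{Lem}\label{lem:scale}
Let $H\xi=\one$ be a system of size $N$ and width $\omega$, and let $\nu$ be the least residual of a
nonnegative integral vector. For every $k$ we can construct a system of size at most $10kN$ and width at most
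$\max(\omega,5)$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] If $H\xi=\one$ has a $0$-$1$ solution, the new system has a $1/k$-integral solution in the unit cube.
\item[{\rm(2)}] In the new system, every nonnegative $1/k$-integral vector has residual at least $\nu/4$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $q$ be the power of two with $q\le k<2q$, and choose $n_1,\ldots,n_q\in\{1,2\}$ with sum $k$.
Introduce $q$ copies $\xi^1,\ldots,\xi^q$ of $\xi$.
For each equation $i$, take a complete binary tree with leaves $1,\ldots,q$ and a variable $\zeta_{i,v}$ at each node $v$.
The new equations are
\[
2\zeta_{i,v}=\zeta_{i,{\rm parent}(v)}\ \ (v\mbox{ not the root}),\qquad
\sum_{l=1}^qn_l\zeta_{i,l}=1,\qquad
(H\xi^l)_i=\zeta_{i,l}\ \ (1\le l\le q).
\]
The width is as claimed. There are at most $N$ original equations, so the size is at most $qN+9qN$.
A solution $\xi$ in the unit cube gives one of the new system: put $\xi^l=\xi/k$, and put
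$\zeta_{i,v}=2^h/k$ at height $h$. This also proves (1).

Take a nonnegative $1/k$-integral vector with residual $\eta$.
Fix $i$, and let $\rho$ be the value at the root of tree $i$.
Let $\eta_i$ be the total error in its equations of the first type, and $\eta_i'$ the error in its equation of the second type.
For a child $v$ of $w$ at depth $j$ we have
\[
|\zeta_{i,v}-2^{-j}\rho|\le\tfrac12|2\zeta_{i,v}-\zeta_{i,w}|+\tfrac12|\zeta_{i,w}-2^{1-j}\rho|.
\]
Summing level by level gives $\sum_l|\zeta_{i,l}-\rho/q|\le\eta_i/2$.
Hence $|k\rho/q-1|\le\eta_i+\eta_i'$, and $\sum_l|\zeta_{i,l}-1/k|\le2(\eta_i+\eta_i')$.
It follows that $\sum_l\|H\xi^l-\one/k\|_1\le2\eta$.
Each $k\xi^l$ is a nonnegative integral vector, so $q\nu\le2k\eta\le4q\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unbounded} (lower bounds)}
Let $H\xi=\one$ be a system of size $N$ and width at most $6$.
Apply Lemma~\ref{lem:scale} and then Lemma~\ref{lem:simulate}.
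The resulting network has $\MFP^*\le80kN\|\mu\|$ and $\MFP^*-\MFP_k\ge\delta\nu/144$. Thus
\begin{equation}\label{eq:gap}
1-\frac{\MFP_k}{\MFP^*}\ \ge\ \frac{1}{11520}\cdot\frac{\delta}{\|\mu\|}\cdot\frac{\nu}{N}\cdot\frac1k.
\end{equation}
For the single equation $2\xi=1$ we have $\nu/N=1/2$. This proves the lower bound in (1).

For (2) we use the following form of the PCP theorem~\cite[Proposition 2.1.2]{Feige98}.
Consider CNF formulas in which each clause has three literals on distinct variables and each variable occurs
in exactly five clauses. There is $\epsilon_0>0$ such that it is NP-hard to distinguish the satisfiable ones
from those in which every assignment falsifies at least an $\epsilon_0$ fraction of the clauses.

Given such a formula with $m$ clauses, introduce a variable for each literal and two variables
$\zeta_C,\zeta_C'$ for each clause $C$. Take the equations
\[
\xi_v+\xi_{\neg v}=1\quad(v\mbox{ a Boolean variable}),\qquad
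\sum_{l\in C}\xi_l-\zeta_C-\zeta_C'=1\quad(C\mbox{ a clause}).
\]
They have the solution $\xi_l=\zeta_C=1/2$, $\zeta_C'=0$. The width is at most $6$ and the size at most $7m$.
A satisfying assignment gives a $0$-$1$ solution, and then $\MFP_k=\MFP^*$.
Conversely, a nonnegative integral vector of residual $\nu$ violates at most $\nu$ equations.
Declare $v$ true if $\xi_v\ge1$.
A clause is satisfied whenever its own equation and those of its three variables hold.
So at most $5\nu$ clauses are falsified.
For a formula of the second kind we get $\nu/N\ge\epsilon_0/35$, and (\ref{eq:gap}) proves (2).
In both applications $\gamma$ is an absolute constant times $\delta/\|\mu\|$,
which gives the last assertion of the theorem.

For (3), write $k=\sum_{j=0}^rd_j2^j$ in binary, with $d_r=1$. The system
\[
\xi_{j+1}=2\xi_j\quad(0\le j<r),\qquad\sum_{j=0}^rd_j\xi_j=1
\]
has size at most $4(r+1)$. Its only solution is $\xi_j=2^j/k$.
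By Lemma~\ref{lem:simulate}, its network has a $1/k'$-integral optimal multiflow exactly when $k$ divides $k'$.

\subsection{Proof of Theorem~\ref{thm:unbounded} (upper bounds)}\label{subsec:upper}
The upper bounds hold for every weight and every network, and follow by standard arguments.
We use the original terminal set $S$.
For each $s\in S$, add uncapacitated {\em return edges} $ts$ $(t\in S\setminus\{s\})$ of profit $\mu(s,t)$.
Consider nonnegative circulations $f_s$ $(s\in S)$, where $f_s$ may use $G$ and the return edges entering $s$,
subject to $\sum_sf_s\le c$ on $EG$.
A simple cycle of $f_s$ contains at most one return edge.
So maximizing the total profit is equivalent to $\mu$-MFP, also under the restriction of $1/k$-integrality.

Let $(f_s)$ be optimal. We may assume $k\ge|S|$; put $k_0=k-|S|+1$.
For each $s$, solve a maximum-profit circulation problem with capacities $\lceil k_0f_s(e)\rceil$ on $EG$.
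It has an integral optimum $f_s'$, whose profit is at least $k_0$ times that of $f_s$.
If $c(e)\ge1$, then
\[
\sum_sf_s'(e)\le k_0c(e)+|S|-1\le kc(e),
\]
and if $c(e)=0$ the sum is zero.
So $(f_s'/k)$ is feasible, and $\MFP_k\ge(1-(|S|-1)/k)\MFP^*$.
This proves the upper bound in (1), and for rational $\mu$ the procedure takes polynomial time.

Finally, write the linear program in equality form, with a slack variable for each capacity constraint.
Omit redundant conservation equations and take an optimal basis.
Each column meets at most one capacity row, with entry $1$.
For each capacity row, choose one basic column that meets it and subtract this column from the other such basic columns.
Then expand the determinant along the capacity rows.
What remains is a matrix of order at most $|S|n$, and each of its columns has at most four nonzero entries, all $\pm1$.
By Hadamard's inequality, the absolute value $k'$ of the determinant is at most $2^{|S|n}$.
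The basic solution is $1/k'$-integral. This completes the proof of Theorem~\ref{thm:unbounded},
and with it the proof of Theorem~\ref{thm:integrality}. \qed

\end{document}
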